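\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Normalized Mountain Pass Solutions with a Periodic Potential]
{Normalized Mountain Pass Solutions of Every Mass for the Sobolev Critical Schr\"odinger Equation with a Periodic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Sobolev critical Schr\"odinger equation
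\[
-\Delta u+V(x)u+\lambda u=u^{\frac{N+2}{N-2}},\qquad u>0\ \text{ in }\R^N,
\]
with prescribed mass $\int_{\R^N}u^2=m$, where $V$ is bounded and periodic and $\lambda$ is unknown. For $N=3,4$ we prove that a solution exists for every $m>0$ as soon as $V$ is not constant. For constant $V$ there is none. The solution lies at the mountain pass level of the energy on the mass sphere. The same proof shows that this level is attained, for every mass, for all mass supercritical and Sobolev subcritical powers in dimensions $N\le4$. For these powers, He, Ikoma and Ji [arXiv:2609.02147] found mountain pass solutions of small mass. We also prove a compactness property of almost optimal paths and show that it can fail in every dimension $N\ge5$. The main obstacle is that a Palais--Smale sequence may split into distant bumps. We exclude this by recombining the bumps through $(f^2+g^2)^{1/2}$, as Tang, Sun and Liu did for a partially confined system. Since no Pohozaev set is available, we apply this operation to a piece of a path.
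\end{abstract}

\maketitle

\section{Introduction}

Let $V\in L^\infty(\R^N)$ be real valued and $\Z^N$-periodic. We look for pairs $(u,\lambda)\in H^1(\R^N)\times\R$ that solve
\begin{equation}\label{eq:main}
-\Delta u+V(x)u+\lambda u=u^{p-1},\qquad u>0\ \text{ in }\R^N,
\end{equation}
and have a prescribed mass
\begin{equation}\label{eq:mass}
\int_{\R^N}u^2=m.
\end{equation}
Put $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=\infty$ for $N\le2$. Our main interest is the Sobolev critical exponent $p=2^*$, but the argument also covers the range $2+\frac4N<p<2^*$. We want a solution of mountain pass type for every $m>0$.

Solutions of \eqref{eq:main} give standing waves $\Phi=e^{i\lambda t}u(x)$ of
\[
i\partial_t\Phi=-\Delta\Phi+V(x)\Phi-|\Phi|^{p-2}\Phi .
\]
This equation models attractive condensates in optical lattices and light in periodic media. The mass is conserved and represents the number of particles or the power. In dimension three our range of exponents contains both the cubic and the quintic equation.

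A constant added to $V$ can be absorbed in $\lambda$, so we always assume that
\[
\inf\sigma(-\Delta+V)=0 .
\]
Integrals without a domain are taken over $\R^N$. We write $\|\cdot\|_q$ for the $L^q$ norm and $\|\cdot\|$ for the $H^1$ norm. Set
\[
Q(u)=\int\bigl(|\nabla u|^2+Vu^2\bigr),\qquad M(u)=\int u^2,\qquad P(u)=\int|u|^p .
\]
The solutions of \eqref{eq:main}--\eqref{eq:mass} are the positive critical points of
\[
E(u)=\frac12Q(u)-\frac1pP(u)\qquad\text{on}\qquad \cS_m=\{u\in H^1(\R^N)\mid M(u)=m\}.
\]

Since $p>2+\frac4N$, the energy is unbounded below on $\cS_m$. For constant $V$ and $p<2^*$, Jeanjean \cite{Je} found a mountain pass solution by using dilations and the Pohozaev identity. His approach extends to potentials that converge at infinity, under conditions involving $x\cdot\nabla V$ or $|x|V$ \cite{BMRV,DZ,MRV}. Radial potentials are treated in \cite{CJ}. With Sobolev critical growth, normalized solutions have been obtained for combined powers \cite{JL,So,WW}, on bounded domains \cite{PVY}, and for decaying potentials \cite{VY}.

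A periodic potential raises three difficulties. First, the term $x\cdot\nabla V$ cannot be controlled, so the Pohozaev identity gives neither a natural constraint nor a bound for Palais--Smale sequences. Second, such a sequence may split into bumps that drift apart. Rearrangement is not available, and nothing forces each bump to have positive energy. Third, for $p=2^*$ a sequence may concentrate at a point.

Critical periodic problems with fixed $\lambda$ are studied in \cite{CS}, without prescribing the mass. For $p<2^*$, Ackermann and Weth \cite{AW} constructed normalized multibump solutions under a nondegeneracy hypothesis, which they verified in a semiclassical regime. The closest work to ours is that of He, Ikoma and Ji \cite{HIJ}. For a class of Sobolev subcritical nonlinearities, they obtained mountain pass solutions in $\R^N$ for small masses, by a concentration-compactness argument based on the Morse index. Their existence result for all masses concerns a bounded domain. Small mass is also required in the work of Dovetta, Jeanjean and Serra \cite{DJS} on periodic metric graphs. Their proof uses the fact that solutions of small mass have positive energy, and they show that this can fail for large masses. For pure powers, we remove the restriction on the mass and reach the critical exponent.

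To state the results, we fix $r_m>0$ such that
\begin{equation}\label{eq:rm}
E(u)\ge\tfrac14Q(u)\qquad\text{whenever }M(u)\le m\text{ and }Q(u)\le4r_m .
\end{equation}
Such a number exists by \eqref{eq:GN} below. The mountain pass class and level are
\begin{align*}
\Gamma_m&=\{\gamma\in C([0,1],\cS_m)\mid Q(\gamma(0))\le r_m,\ E(\gamma(1))<0\},\\
c_m&=\inf_{\gamma\in\Gamma_m}\max_{t\in[0,1]}E(\gamma(t)).
\end{align*}
Each path in $\Gamma_m$ crosses $\{Q=4r_m\}$. Hence $c_m\ge r_m$, while the endpoints have energy at most $r_m/2$. By Proposition \ref{prop:level}, $c_m$ is finite and does not depend on the choice of $r_m$. We denote by $S$ the best constant in the Sobolev inequality $S\|u\|_{2^*}^2\le\|\nabla u\|_2^2$.

\begin{theorem}\label{thm:critical}
Let $N\in\{3,4\}$ and $p=2^*$, and suppose that $V$ is not constant. Then for every $m>0$ problem \eqref{eq:main}--\eqref{eq:mass} has a solution $(u,\lambda)$ with $\lambda>0$ and
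\[
0<E(u)=c_m<\frac1NS^{N/2}.
\]
If $V$ is constant, the problem has no solution for any $m>0$.
\end{theorem}

The last assertion is classical. It shows that the solutions are created by the periodic potential, however weak it is.

\begin{theorem}\label{thm:subcritical}
Let $1\le N\le4$ and $2+\frac4N<p<2^*$. Then for every $m>0$ the level $c_m$ is attained by a solution of \eqref{eq:main}--\eqref{eq:mass} with $\lambda>0$.
\end{theorem}

The proof also gives a compactness statement, up to the translations $\tau_ku=u(\cdot-k)$, $k\in\Z^N$.

\begin{corollary}\label{cor:compact}
Assume the hypotheses of Theorem \ref{thm:critical} or of Theorem \ref{thm:subcritical}.
\begin{enumerate}
\item[(i)] Let $\gamma_n\in\Gamma_m$ satisfy $\max E\circ\gamma_n\to c_m$. Along a subsequence there are $t_n\in[0,1]$ and $k_n\in\Z^N$ such that $\tau_{k_n}|\gamma_n(t_n)|$ converges in $H^1$ to a solution of \eqref{eq:main}--\eqref{eq:mass} with energy $c_m$.
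\item[(ii)] The function $m\mapsto c_m$ is strictly decreasing.
\end{enumerate}
\end{corollary}

The restriction on the dimension cannot be removed from this corollary.

\begin{proposition}\label{prop:high}
Let $N\ge5$, $p=2^*$, and $V=\Delta\phi/\phi$ with $\phi=1+\delta\cos(2\pi x_1)$. If $\delta>0$ is small, there is $m_0>0$ such that $c_m$ is constant on $[m_0,\infty)$ and the conclusion of Corollary \ref{cor:compact}(i) fails for every $m>m_0$.
\end{proposition}

\begin{remark}
For $N\ge5$ we still obtain a solution of \eqref{eq:main} with energy $c_m$ and mass at most $m$. Its mass can be smaller than $m$ only if $\lambda=0$; see Theorem \ref{thm:general}. We make no claim about solutions at other energy levels.
\end{remark}

Our starting point is the compactness argument of Tang, Sun and Liu \cite{TSL} for a cubic system with partial confinement. They combine separated profiles through $(f^2+g^2)^{1/2}$, which preserves the total mass and lowers the energy, and they supply missing mass by a widely spread function. They then scale the result back to the Pohozaev set and contradict minimality on that set. We use the first two steps. The last has no counterpart here, and lowering the energy of one function says nothing about a minimax level.

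We therefore study the connected components of the sublevel set $\{E<c_m\}$. If a Palais--Smale sequence at the pass consists of two distant bumps, then transferring mass between them gives a short path across the pass. Moving the bumps onto each other pushes this whole path below $c_m$. The bumps can only be moved by lattice vectors, so this is not a continuous deformation, and the new path might no longer cross the pass. Lemma \ref{lem:sides} shows that it does, because the energy is concave under mass transfer. This contradiction excludes splitting. The same concavity gives the a priori bound and excludes concentration. We do not need the monotonicity trick or Morse index estimates.

Section \ref{sec:prelim} contains the basic inequalities. In Section \ref{sec:levels} we estimate $c_m$ and prove the a priori bound. Palais--Smale sequences are constructed in Section \ref{sec:PS}, and the main results are proved in Section \ref{sec:proof}.

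\section{Variational preliminaries}\label{sec:prelim}

From now on the dimension is arbitrary unless it is specified, and we assume that
\begin{equation}\label{eq:H}
2+\tfrac4N<p<2^*,\qquad\text{or}\qquad N\ge3,\ p=2^*\text{ and $V$ is not constant.}
\end{equation}
The nonconstancy of $V$ is not used in this section. We fix a smooth, radial, nonincreasing function $\chi$ that equals one on $B_1$ and vanishes outside $B_2$. Since $p>2$, the derivative $E'$ is Lipschitz continuous on bounded subsets of $H^1$.

The lowest periodic eigenvalue of $H=-\Delta+V$ is simple and equals $\inf\sigma(H)=0$. Let $\phi>0$ be a corresponding periodic eigenfunction. It belongs to $W^{2,q}_{\rm loc}$ for all $q<\infty$, hence to $C^{1,1/2}$. Integration by parts gives
\begin{equation}\label{eq:GS}
Q(\phi w)=\int\phi^2|\nabla w|^2,\qquad w\in H^1 .
\end{equation}
Thus $Q$ is nonnegative and weakly lower semicontinuous, and $(Q+M)^{1/2}$ is an equivalent norm on $H^1$. The Gagliardo--Nirenberg--Sobolev inequality for $w=u/\phi$ yields
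\begin{equation}\label{eq:GN}
P(u)\le C\,M(u)^{\frac p2-\alpha}Q(u)^\alpha,\qquad \alpha=\frac{N(p-2)}4>1 .
\end{equation}
Summing the Sobolev inequality over unit cubes gives
\begin{equation}\label{eq:cubes}
P(u)\le C\|u\|^2\sup_{k\in\Z^N}\|u\|_{L^p(k+[0,1]^N)}^{p-2}.
\end{equation}

For nonnegative functions we write $f\oplus g=(f^2+g^2)^{1/2}$. The next lemma is the scalar form of the comparison in \cite[Lemma 5.1]{TSL}. It rests on the convexity inequality for gradients \cite[Theorem 7.8]{LL}.

\begin{lemma}\label{lem:sum}
The operation $\oplus$ is continuous on pairs of nonnegative functions in $H^1$. Moreover, $M(f\oplus g)=M(f)+M(g)$ and
\[
E(f\oplus g)\le E(f)+E(g)-\frac{2^{p/2}-2}{p}\int\min\{f,g\}^p .
\]
\end{lemma}

\begin{proof}
Let $h=f\oplus g$. Then $\nabla h=(f\nabla f+g\nabla g)/h$ on $\{h>0\}$, and all three gradients vanish almost everywhere on $\{h=0\}$. Hence $|\nabla h|^2\le|\nabla f|^2+|\nabla g|^2$, and so $Q(h)\le Q(f)+Q(g)$. The same formula and bound give continuity by dominated convergence. The function $(a^2+b^2)^{p/2}-a^p-b^p$ is nondecreasing in each of $a,b\ge0$. It is therefore at least $(2^{p/2}-2)\min\{a,b\}^p$.
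\end{proof}

The second operation moves mass from one part of a function to another.

\begin{lemma}\label{lem:transfer}
Let $0\le u\in H^1$ and $\psi\in W^{1,\infty}$, with $|\psi|\le1$ and $\int u^2\psi=0$. When $\inf(1+s\psi)>0$, put $u^s=u\sqrt{1+s\psi}$. Then $M(u^s)=M(u)$ and
\begin{equation}\label{eq:exact}
\begin{aligned}
E(u^s)={}&\frac12Q(u)+\frac s2\int\Bigl(\psi\bigl(|\nabla u|^2+Vu^2\bigr)+u\nabla u\cdot\nabla\psi\Bigr)\\
&+\frac{s^2}8\int\frac{u^2|\nabla\psi|^2}{1+s\psi}-\frac1p\int u^p(1+s\psi)^{p/2}.
\end{aligned}
\end{equation}
There is $a_p>0$, depending only on $p$, such that with
\[
\theta(u,\psi)=a_p\int u^p\psi^2-2\int u^2|\nabla\psi|^2
\]
we have, for $|s|\le\frac12$,
\begin{align}
E(u^s)&\le E(u)+\frac s2E'(u)[\psi u]-\frac{s^2}2\theta(u,\psi),\label{eq:concave}\\
\|u^s-u\|&\le C|s|\bigl(\|u\|+\|u\nabla\psi\|_2\bigr).\label{eq:close}
\end{align}
In particular, on at least one of the intervals $[-\frac12,0]$ and $[0,\frac12]$,
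\begin{equation}\label{eq:descent}
E(u^s)\le E(u)-\frac{s^2}2\theta(u,\psi).
\end{equation}
\end{lemma}

\begin{proof}
The product rule gives \eqref{eq:exact} and \eqref{eq:close}. The derivative of \eqref{eq:exact} at $s=0$ is $\frac12E'(u)[\psi u]$, and its second derivative is
\[
\frac14\int\frac{u^2|\nabla\psi|^2}{(1+s\psi)^3}-\frac{p-2}4\int u^p\psi^2(1+s\psi)^{\frac p2-2}.
\]
For $|s|\le\frac12$ we have $\frac12\le1+s\psi\le\frac32$, and \eqref{eq:concave} follows. The linear term in \eqref{eq:concave} is nonpositive for one sign of $s$, which gives \eqref{eq:descent}.
\end{proof}

The condition $N\le4$ enters only through the following lemma. For $V=0$ it follows from \cite[Lemma A.2]{Ik}. We use the first order correctors of periodic homogenization.

\begin{lemma}\label{lem:liouville}
Let $N\le4$. If $0\le u\in H^1$ solves $Hu=u^{p-1}$, then $u=0$.
\end{lemma}

\begin{proof}
The function $\phi\,\partial_j\phi$ has mean zero. By the Fredholm alternative there are periodic functions $\vartheta_j\in C^1\cap H^2_{\rm loc}$ with $H\vartheta_j=2\partial_j\phi$. For $L\ge1$ put
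\[
\eta=\chi(\cdot/L)^2,\qquad \zeta=\phi\eta+\sum_j\vartheta_j\partial_j\eta,\qquad \Omega_L=B_{2L}\setminus B_L .
\]
The terms with first derivatives of $\eta$ cancel in $H\zeta$, and
\[
H\zeta=-\phi\Delta\eta-\sum_j\bigl(2\nabla\vartheta_j\cdot\nabla\partial_j\eta+\vartheta_j\Delta\partial_j\eta\bigr).
\]
Hence $|H\zeta|\le CL^{-2}\mathbf 1_{\Omega_L}$. Since $|\nabla\eta|\le CL^{-1}\sqrt\eta\,\mathbf 1_{\Omega_L}$, we also have $\zeta\ge\frac12\phi\eta-CL^{-2}\mathbf 1_{\Omega_L}$. Testing the equation with $\zeta$ gives
\[
\frac12\int_{B_L}\phi u^{p-1}\le\frac C{L^2}\int_{\Omega_L}(u+u^{p-1})
\le CL^{\frac N2-2}\|u\|_{L^2(\Omega_L)}+CL^{\frac Np-2}\|u\|_p^{p-1}.
\]
The right side tends to zero as $L\to\infty$.
\end{proof}

\section{Level estimates and the mountain pass geometry}\label{sec:levels}

As in \cite{BM}, it is convenient to replace the sphere by a ball. Let
\[
\cD_m=\{u\in H^1\mid u\ge0,\ M(u)\le m\}.
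\]
This set is closed and convex. Let $\widetilde\Gamma_m$ be the class of continuous paths in $\cD_m$ that start at $0$ and end in $\{E<0\}$. It is not empty, because $E(t^{N/2}u(t\,\cdot))\to-\infty$ as $t\to\infty$ for every $u\ne0$.

\begin{proposition}\label{prop:level}
For every $m>0$ we have $c_m=\inf_{\gamma\in\widetilde\Gamma_m}\max E\circ\gamma$.
\end{proposition}

\begin{proof}
Let $\gamma\in\Gamma_m$. The segment from $0$ to $|\gamma(0)|$, followed by $|\gamma|$, is a path in $\widetilde\Gamma_m$. On the segment $E\le r_m/2$, so the maximal energy is unchanged.

Conversely, let $\gamma\in\widetilde\Gamma_m$. Let $w_L$ be the positive multiple of $\phi\,\chi(\cdot/L)$ with $M(w_L)=1$. By \eqref{eq:GS}, $Q(w_L)\to0$ as $L\to\infty$. By Lemma \ref{lem:sum},
\begin{equation}\label{eq:fill}
\gamma_L(t)=\gamma(t)\oplus\Bigl(\sqrt{m-M(\gamma(t))}\;w_L\Bigr)
\end{equation}
is a path in $\cS_m$, and $E(\gamma_L(t))\le E(\gamma(t))+\frac m2Q(w_L)$. It starts at $\sqrt m\,w_L$, so it belongs to $\Gamma_m$ for large $L$. Letting $L\to\infty$ gives $c_m\le\max E\circ\gamma$.
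\end{proof}

The next estimate uses the test functions of Brezis and Nirenberg \cite{BN}. In dimension three we multiply them by $\phi$.

\begin{proposition}\label{prop:threshold}
If $p=2^*$ and $V$ is not constant, then $c_m<\frac1NS^{N/2}$ for every $m>0$.
\end{proposition}

\begin{proof}
It suffices to find nonnegative functions $v_\eps\in H^1$ with $P(v_\eps)\to1$ and $M(v_\eps)\to0$ as $\eps\to0$, such that
\begin{equation}\label{eq:strict}
Q(v_\eps)<S\,P(v_\eps)^{2/p}\qquad\text{for small }\eps .
\end{equation}
Indeed, fix $T$ with $T^{p-2}>pS/2$. For small $\eps$ the segment from $0$ to $Tv_\eps$ belongs to $\widetilde\Gamma_m$. Its maximal energy is $\frac1N\bigl(Q(v_\eps)P(v_\eps)^{-2/p}\bigr)^{N/2}$.

Let $U$ be the positive multiple of $(1+|x|^2)^{-\frac{N-2}2}$ with $\|U\|_p=1$. Put $U_\eps=\eps^{-\frac{N-2}2}U(\cdot/\eps)$ and $w=\chi(\cdot/L)U_\eps$, where $\eps\le1\le L$. The estimates of \cite{BN} and scaling give
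\begin{equation}\label{eq:BN}
\|\nabla w\|_2^2\le S+C_1(\eps/L)^{N-2},\qquad 1-C_1(\eps/L)^N\le P(w)\le1,
\end{equation}
with $C_1$ independent of $\eps$ and $L$. For fixed $L$ we have $M(w)\to0$ as $\eps\to0$. If $N\ge4$, then also $\eps^{2-N}M(w)\to\infty$.

Suppose that $N\ge4$ and take $L=1$. The function $V\phi=\Delta\phi$ has mean zero and does not vanish identically. Hence $V(x_0)<0$ at some Lebesgue point $x_0$ of $V$. The probability densities $w^2/M(w)$ are radial and nonincreasing. They concentrate at the origin, since $\int_{|x|>\rho}w^2\le C_\rho\eps^{N-2}$ for each $\rho>0$. Therefore $v_\eps=w(\cdot-x_0)$ satisfies
\[
Q(v_\eps)\le S+C_1\eps^{N-2}+\bigl(V(x_0)+o(1)\bigr)M(w),
\]
and \eqref{eq:strict} follows.

Suppose that $N=3$. Normalize $\phi$ so that $\max\phi=\phi(x_0)=1$, and put $v_\eps=\phi\,w(\cdot-x_0)$. If $L\ge4$, then $|\nabla w|^2=|\nabla U_\eps|^2\ge C^{-1}\eps$ on the period cell $[1,2]^3$. Since $\phi$ is not constant, \eqref{eq:GS} gives
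\[
Q(v_\eps)=\|\nabla w\|_2^2-\int\bigl(1-\phi(x_0+x)^2\bigr)|\nabla w|^2\le S+C_1\frac\eps L-a\eps,
\]
with $a>0$ independent of $\eps$ and $L$. Fix $L\ge\max\{4,2C_1/a\}$. As $\nabla\phi(x_0)=0$, we have $1-\phi(x_0+x)\le C|x|^{3/2}$. Thus
\[
1\ge P(v_\eps)\ge P(w)-C\int|x|^{3/2}U_\eps^6\ge1-C\eps^{3/2},
\]
and \eqref{eq:strict} follows again.
\end{proof}

Now fix $m$ and write $c=c_m$. The set $\{u\in\cD_m\mid E(u)<c\}$ is relatively open in a convex set, so its path components are relatively open. Let $\cA$ be the path component of $0$, and let $\cB$ be the union of the others. We call $\cA$ and $\cB$ the two \emph{sides}. Both are invariant under the translations $\tau_k$, since these fix $0$. By Proposition \ref{prop:level},
\begin{equation}\label{eq:Apos}
E\ge0\quad\text{on }\cA .
\end{equation}

\begin{lemma}\label{lem:bounded}
The set $\cA$ is bounded in $H^1$.
\end{lemma}

\begin{proof}
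Let $u\in\cA$. All constants below are independent of $u$. From $E(u)<c$ and $M(u)\le m$ we get
\begin{equation}\label{eq:gradP}
\|\nabla u\|_2^2\le\tfrac2pP(u)+C .
\end{equation}
It therefore suffices to bound $P(u)$.

\smallskip\noindent\textbf{Step 1.}
We show that all but a bounded part of $P(u)$ comes from one cube. For $t\in\R$ and $1\le j\le N$ let
\[
\chi_1=\min\{1,(t+1-x_j)_+\},\qquad \chi_2=\min\{1,(x_j-t-1)_+\}.
\]
Choose $b_1,b_2\ge0$ with $\max\{b_1,b_2\}=1$ such that $\psi=b_1\chi_1-b_2\chi_2$ satisfies $\int u^2\psi=0$. Note that $|\psi|\le1$ and $|\nabla\psi|\le1$. If $\theta(u,\psi)>0$, the path in \eqref{eq:descent} stays in $\cA$, so its endpoint has nonnegative energy by \eqref{eq:Apos}. In every case $\theta(u,\psi)\le8c$. Hence
\[
\min\Bigl\{\int_{x_j<t}u^p,\ \int_{x_j>t+2}u^p\Bigr\}\le\int u^p\psi^2\le C_2:=\frac{8c+2m}{a_p}.
\]
We may assume that $P(u)>C_2+1$. Choose $t_j$ with $\int_{x_j<t_j}u^p=C_2+1$, and let $K=\prod_j[t_j,t_j+2]$. Then
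\begin{equation}\label{eq:outside}
\int_{\R^N\setminus K}u^p\le N(2C_2+1).
\end{equation}

\smallskip\noindent\textbf{Step 2.}
We compress $u$ near $K$. Let $x_0$ be the center of $K$, and put
\[
X(x)=\chi\Bigl(\frac{x-x_0}{\sqrt N}\Bigr)(x-x_0),\qquad \Psi_t=\mathrm{id}+tX,\qquad J_t=\det D\Psi_t .
\]
The matrix $DX$ is symmetric and $-CI\le DX\le I$. Fix $t_0\in(0,\alpha-1]$ so small that, for $0\le t\le t_0$, the map $\Psi_t$ is a diffeomorphism with $\frac12I\le D\Psi_t\le(1+t)I$. Then $u_t=\sqrt{J_t}\;u\circ\Psi_t$ is a continuous path in $\cD_m$. A change of variables gives
\[
\|\nabla u_t\|_2\le(1+t)\|\nabla u\|_2+Ct,\qquad \|u_t-u\|_2\le Ct\|u\| .
\]
In particular, $|\int V(u_t^2-u^2)|\le Ct\|u\|$. The function $J_t\circ\Psi_t^{-1}$ equals $(1+t)^N$ on $K$ and is at least $1-Ct$ elsewhere. By \eqref{eq:outside},
\[
P(u_t)=\int u^p\,(J_t\circ\Psi_t^{-1})^{\frac p2-1}\ge(1+2\alpha t)P(u)-Ct .
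\]
Together with \eqref{eq:gradP} and $t\le\alpha-1$, these estimates yield
\[
E(u_t)-E(u)\le t\Bigl(-\frac{\alpha-1}pP(u)+C\sqrt{P(u)}+C\Bigr),\qquad 0\le t\le t_0 .
\]
If $P(u)$ were large, the path would stay in $\cA$ and end with $E(u_{t_0})<0$. This contradicts \eqref{eq:Apos}.
\end{proof}

\section{Palais--Smale sequences and their profiles}\label{sec:PS}

A bounded sequence $\{u_n\}\subset\cD_m$ with $E(u_n)\to c$ will be called a \emph{pass sequence} if one of the following holds:
\begin{enumerate}
\item[(I)] $\dist(u_n,\cA)\to0$ and $\dist(u_n,\cB)\to0$ in $H^1$;
\item[(II)] there is $\delta_0>0$ such that, for all $n$, every $v\in\cD_m$ with $\|v-u_n\|<\delta_0$ satisfies $E(v)\ge c$.
\end{enumerate}
This is a sequential version of the alternative of Hofer \cite{Ho} and Pucci and Serrin \cite{PS} between a point of mountain pass type and a local minimum. Subsequences and translates $\{\tau_{k_n}u_n\}$ of a pass sequence are again pass sequences.

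\begin{proposition}\label{prop:select}
Let $\gamma_n\in\widetilde\Gamma_m$ satisfy $\max E\circ\gamma_n\to c$. Along a subsequence, there is a pass sequence with $u_n\in\gamma_n([0,1])$.
\end{proposition}

\begin{proof}
The path $\gamma_n$ starts in $\cA$ and ends in $\cB$. By continuity it contains a point $u_n$ with
\[
d_n:=\dist(u_n,\cA)=\min\{1,\dist(u_n,\cB)\}.
\]
The sequence $\{u_n\}$ is bounded by Lemma \ref{lem:bounded}. Since $\cA$ and $\cB$ are disjoint and relatively open, $u_n$ belongs to neither. Thus $E(u_n)\ge c$, and so $E(u_n)\to c$. If $d_n\to0$, then (I) holds. Otherwise (II) holds along a subsequence.
\end{proof}

The first part of the next lemma is the Palais--Smale property on the convex set $\cD_m$.

\begin{lemma}\label{lem:PS}
Let $\{u_n\}$ be a pass sequence.
\begin{enumerate}
\item[(a)] For every bounded sequence $\{v_n\}\subset\cD_m$ we have $\liminf E'(u_n)[v_n-u_n]\ge0$.
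\item[(b)] If $\{\psi_n\}$ is bounded in $W^{1,\infty}$ and $\int u_n^2\psi_n=0$, then $E'(u_n)[\psi_nu_n]\to0$.
\item[(c)] We have $\liminf P(u_n)>0$ and $\liminf M(u_n)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $E'(u_n)[v_n-u_n]\le-2\eta<0$ along a subsequence. Since $E'$ is Lipschitz on bounded sets, there is $t_*\in(0,1)$ such that
\[
E\bigl((1-t)z+tv_n\bigr)\le E(z)-\eta t\qquad\text{if }0\le t\le t_*\text{ and }\|z-u_n\|\le t_* .
\]
In case (II), the choice of $z=u_n$ and a small fixed $t$ gives a contradiction. In case (I), choose $z_n\in\cA$ and $z_n'\in\cB$ at distance $o(1)$ from $u_n$. Consider the polygonal path with vertices
\[
z_n,\qquad (1-t_*)z_n+t_*v_n,\qquad (1-t_*)z_n'+t_*v_n,\qquad z_n' .
\]
For large $n$ it lies in $\cD_m\cap\{E<c\}$. It joins $\cA$ to $\cB$, which is impossible.

(b) For small $|s|$, apply (a) to $v_n=u_n\sqrt{1+s\psi_n}=u_n+\frac s2\psi_nu_n+O(s^2)$. Then let $s\to0$ from both sides.

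(c) Part (a) with $v_n=0$ gives $Q(u_n)\le P(u_n)+o(1)$. Hence $c\le(\frac12-\frac1p)\liminf P(u_n)$. For $p<2^*$, the bound for $M(u_n)$ now follows from \eqref{eq:GN}. Let $p=2^*$ and suppose that $M(u_n)\to0$ along a subsequence. Then $v_n=2u_n$ is also admissible in (a), so $Q(u_n)-P(u_n)\to0$. Consequently both $\|\nabla u_n\|_2^2$ and $P(u_n)$ tend to $Nc$. The Sobolev inequality gives $Nc\ge S^{N/2}$, contrary to Proposition \ref{prop:threshold}.
\end{proof}

The inequality $c<\frac1NS^{N/2}$ does not by itself prevent concentration, because the rest of the sequence might carry negative energy. Here we use the position of $u_n$ relative to $\cA$.

\begin{lemma}\label{lem:local}
Every pass sequence is relatively compact in $L^p_{\rm loc}$.
\end{lemma}

\begin{proof}
For $p<2^*$ this is Rellich's theorem, so let $p=2^*$. In case (I), a perturbation of size $o(1)$ in $H^1$ allows us to assume that $u_n\in\cA$. Along a subsequence, $u_n\rightharpoonup u$ in $H^1$ and $|\nabla u_n|^2$ converges vaguely to a measure $\mu$. By Lions' lemma \cite[Lemma I.1]{Li}, we may also assume that
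\[
u_n^p\rightharpoonup u^p+\sum_j\nu_j\delta_{x_j}\quad\text{vaguely},\qquad \mu(\{x_j\})\ge S\nu_j^{2/p}.
\]
If there are no atoms, then $u_n\to u$ in $L^p_{\rm loc}$. Suppose that there is an atom of weight $\nu>0$ at $x_0$, and put $\kappa=\mu(\{x_0\})$.

For $\rho>0$ let
\[
\chi_\rho=\chi\Bigl(\frac{\cdot-x_0}\rho\Bigr),\qquad
e_{n,\rho}=\frac{\int u_n^2\chi_\rho}{M(u_n)},\qquad \psi=\chi_\rho-e_{n,\rho},
\]
and define $u_n^s$ as in Lemma \ref{lem:transfer}. In the rest of this proof, $o(1)$ refers to taking first the upper limit as $n\to\infty$ and then the limit $\rho\to0$. Convergence in $L^2_{\rm loc}$ and Lemma \ref{lem:PS}(c) give $e_{n,\rho}=o(1)$ and $\int u_n^2|\psi|=o(1)$. By H\"older's inequality, $\int u^2|\nabla\chi_\rho|^2\le C\|u\|_{L^p(B_{2\rho}(x_0))}^2$, so $\|u_n\nabla\psi\|_2=o(1)$. Moreover,
\[
\int\psi|\nabla u_n|^2=\kappa+o(1),\qquad
\int_{B_\rho(x_0)}u_n^p=\nu+o(1),\qquad
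\int_{B_{2\rho}(x_0)}u_n^p=\nu+o(1).
\]
Inserting these relations in \eqref{eq:exact}, we obtain
\begin{equation}\label{eq:G}
E(u_n^s)=c+G(s)+o(1),\qquad G(s)=\frac\kappa2s-\frac\nu p\bigl((1+s)^{p/2}-1\bigr),
\end{equation}
in $C^2$ on compact subintervals of $(-1,\infty)$. Lemma \ref{lem:PS}(b), applied for each fixed $\rho$, gives $G'(0)=0$. Thus $\kappa=\nu$, and therefore $\nu\ge S^{N/2}>Nc$. Note that
\[
G''<0,\qquad G(0)=0,\qquad G(-1)=-\frac\nu N<-c,\qquad \lim_{s\to\infty}G(s)=-\infty .
\]

In case (II), \eqref{eq:close} allows us to fix $s\ne0$ such that $\|u_n^s-u_n\|<\delta_0$ for small $\rho$ and large $n$. Since $G(s)<0$, \eqref{eq:G} contradicts (II).

In case (I), fix $-1<s_-<0<s_+$ with $G(s_\pm)<-c$. For small $\rho$ and large $n$, the function $s\mapsto E(u_n^s)$ is concave on $[s_-,s_+]$ and negative at both ends. By concavity, it is at most $E(u_n)<c$ on one of the intervals $[s_-,0]$ and $[0,s_+]$. The corresponding endpoint lies in $\cA$ and has negative energy, contrary to \eqref{eq:Apos}.
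\end{proof}

\begin{lemma}\label{lem:profile}
Let $\{u_n\}$ be a pass sequence. After translations and passage to a subsequence, $u_n\to u$ weakly in $H^1$ and strongly in $L^p_{\rm loc}$, and
\[
\lambda_n:=\frac{P(u_n)-Q(u_n)}{M(u_n)}\to\lambda\ge0 .
\]
The profile $u$ is bounded below by a positive constant on each ball, and
\begin{equation}\label{eq:super}
E'(u)[\varphi]+\lambda\int u\varphi\ge0\qquad\text{for all }0\le\varphi\in H^1 .
\end{equation}
If $\lambda>0$, then $M(u_n)\to m$.
\end{lemma}

\begin{proof}
By \eqref{eq:cubes} and Lemmas \ref{lem:PS}(c) and \ref{lem:local}, we can choose the translations so that $u\ne0$. The sequence $\{\lambda_n\}$ is bounded, and Lemma \ref{lem:PS}(a) with $v_n=0$ gives $\lambda\ge0$. If $\liminf M(u_n)<m$, then along a subsequence $v_n=(1+t)u_n$ is admissible for some $t>0$, and this gives $\lambda\le0$.

For $0\le\varphi\in H^1$ and small $t>0$, apply Lemma \ref{lem:PS}(a) to
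\[
v_n=\Bigl(\frac{M(u_n)}{M(u_n+t\varphi)}\Bigr)^{1/2}(u_n+t\varphi)
=u_n+t\Bigl(\varphi-\frac{\int u_n\varphi}{M(u_n)}\,u_n\Bigr)+O(t^2).
\]
Letting $n\to\infty$ and then $t\to0$ gives \eqref{eq:super}. In particular, $-\Delta u+(\|V\|_\infty+\lambda)u\ge0$. The lower bound follows from the weak Harnack inequality \cite[Theorem 8.18]{GT}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

It remains to exclude a second profile. The following lemma allows us to move one bump relative to another without changing sides.

\begin{lemma}\label{lem:sides}
Let $f,g\in H^1\setminus\{0\}$ be nonnegative, with $M(f)+M(g)\le m$ and $E(f)+E(g)<c$. Then the functions $f\oplus\tau_kg$, $k\in\Z^N$, all lie in $\cA$ or all lie in $\cB$.
\end{lemma}

\begin{proof}
For $-M(f)\le t\le M(g)$ put
\[
f_t=\Bigl(1+\frac t{M(f)}\Bigr)^{1/2}f,\qquad g_t=\Bigl(1-\frac t{M(g)}\Bigr)^{1/2}g .
\]
The sum $M(f_t)+M(g_t)$ is constant. The function $t\mapsto E(f_t)+E(g_t)$ is concave, because $p>2$. It is therefore smaller than $c$ on one of the intervals $[-M(f),0]$ and $[0,M(g)]$. This interval does not depend on $k$.

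By Lemma \ref{lem:sum}, on this interval $f_t\oplus\tau_kg_t$ is a path in $\cD_m\cap\{E<c\}$. In the first case it joins $f\oplus\tau_kg$ to $\tau_kg_{-M(f)}$. In the second case it joins $f\oplus\tau_kg$ to $f_{M(g)}$. Since $\cA$ and $\cB$ are translation invariant, the side of the endpoint is independent of $k$.
\end{proof}

\begin{proposition}\label{prop:nosplit}
In the setting of Lemma \ref{lem:profile}, $u_n\to u$ in $L^p(\R^N)$.
\end{proposition}

\begin{proof}
Suppose not. Apply \eqref{eq:cubes} to $u_n-u$ and use Lemma \ref{lem:local}. Along a subsequence we find $k_n\in\Z^N$ with $|k_n|\to\infty$ and $\tau_{-k_n}u_n\to v\ne0$ in $L^p_{\rm loc}$.

\smallskip\noindent\textbf{Step 1.}
We separate the two profiles. Since $\{u_n\}$ is bounded, there are radii $R_n\in[|k_n|/4,|k_n|/2]$ such that the $H^1$ norm of $u_n$ on $\{R_n<|x|<R_n+3\}$ tends to zero. Put
\[
\xi_n=\min\{1,(R_n+1-|x|)_+\},\qquad f_n=\xi_nu_n,\qquad g_n=\min\{1,(|x|-R_n-2)_+\}\,u_n .
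\]
The functions $f_n$ and $g_n$ have disjoint supports, $M(f_n)+M(g_n)\le m$, and $\|u_n-f_n-g_n\|\to0$. Moreover,
\begin{equation}\label{eq:two}
f_n\to u,\qquad \tau_{-k_n}g_n\to v\qquad\text{in }L^p_{\rm loc}.
\end{equation}
Thus $\omega_n=M(g_n)/(M(f_n)+M(g_n))$ stays in a compact subset of $(0,1)$. For $|s|\le\frac12$ define
\[
f_{n,s}=\sqrt{1+s\omega_n}\,f_n,\qquad g_{n,s}=\sqrt{1+s(\omega_n-1)}\,g_n,\qquad w_{n,s}=f_{n,s}\oplus g_{n,s}.
\]
The mass of $w_{n,s}$ does not depend on $s$, so $w_{n,s}\in\cD_m$. Also, $E(w_{n,s})=E(f_{n,s})+E(g_{n,s})$.

Let $\{z_n\}\subset\cD_m$ be any sequence with $\|z_n-u_n\|\to0$. Define $z_n^s$ as in Lemma \ref{lem:transfer}, with
\[
\psi_n=\xi_n-\frac{\int z_n^2\xi_n}{M(z_n)} .
\]
The function $\psi_n$ equals a constant $\omega_n+o(1)$ on $B_{R_n}$ and a constant $\omega_n-1+o(1)$ outside $B_{R_n+1}$. Furthermore, $\|z_n\nabla\psi_n\|_2\to0$. Hence there is $\theta_0>0$, independent of the sequence $\{z_n\}$, such that
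\begin{equation}\label{eq:approx}
\theta(z_n,\psi_n)\ge\theta_0\ \text{ for large }n,\qquad \sup_{|s|\le1/2}\|z_n^s-w_{n,s}\|\to0 .
\end{equation}
Take $z_n=u_n$ and a small fixed value of $|s|$. Then \eqref{eq:close} and \eqref{eq:descent} show that (II) is impossible. So (I) holds.

\smallskip\noindent\textbf{Step 2.}
We show that $w_{n,-1/2}$ and $w_{n,1/2}$ lie on opposite sides for large $n$. Take $z_n=u_n$ again. By \eqref{eq:concave}, Lemma \ref{lem:PS}(b) and \eqref{eq:approx},
\begin{equation}\label{eq:arc}
E(w_{n,s})\le c-\frac{\theta_0}2s^2+o(1)\qquad\text{uniformly for }|s|\le\tfrac12 .
\end{equation}
Next, use (I) to choose $z_n\in\cA$. By \eqref{eq:descent}, there is $s_n\in\{-\frac12,\frac12\}$ with $z_n^{s_n}\in\cA$. By \eqref{eq:approx} and \eqref{eq:arc}, the energy on the segment from $z_n^{s_n}$ to $w_{n,s_n}$ is at most $c-\theta_0/8+o(1)$. Hence one of the two functions $w_{n,\pm1/2}$ lies in $\cA$. Choosing $z_n\in\cB$ instead, we see that one of them lies in $\cB$.

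\smallskip\noindent\textbf{Step 3.}
We now bring the profiles together. Put
\[
\widehat w_{n,s}=f_{n,s}\oplus\tau_{-k_n}g_{n,s}\in\cD_m .
\]
By \eqref{eq:arc}, Lemma \ref{lem:sides} applies at $s=\pm\frac12$. It shows that $\widehat w_{n,-1/2}$ and $\widehat w_{n,1/2}$ also lie on opposite sides.

On the other hand, $u>0$ and $v\ne0$, so $\min\{u,v\}\ne0$. Since $f_{n,s}\ge f_n/\sqrt2$ and $g_{n,s}\ge g_n/\sqrt2$, Lemma \ref{lem:sum} and \eqref{eq:two} give a constant $D>0$ such that, for large $n$,
\[
E(\widehat w_{n,s})\le E(w_{n,s})-D\le c-D+o(1)<c\qquad\text{for all }|s|\le\tfrac12 .
\]
Thus $s\mapsto\widehat w_{n,s}$ joins $\cA$ to $\cB$ inside $\{E<c\}$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:general}
Assume \eqref{eq:H} and let $m>0$. After translations and passage to a subsequence, every pass sequence converges weakly in $H^1$ and strongly in $L^p$ to a solution $u$ of \eqref{eq:main} with
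\[
E(u)=c_m,\qquad M(u)\le m,\qquad \lambda\ge0 .
\]
If $\lambda>0$, then $M(u)=m$ and the convergence is strong in $H^1$. If $N\le4$, then $\lambda>0$.
\end{theorem}

\begin{proof}
Let $u$ and $\lambda$ be as in Lemma \ref{lem:profile}. By the definition of $\lambda_n$, Proposition \ref{prop:nosplit}, and \eqref{eq:super} with $\varphi=u$,
\[
\lim_{n\to\infty}\bigl(Q(u_n)+\lambda M(u_n)\bigr)=P(u)\le Q(u)+\lambda M(u).
\]
Both $Q$ and $\lambda M$ are weakly lower semicontinuous. Hence equality holds, $Q(u_n)\to Q(u)$, and $\lambda M(u_n)\to\lambda M(u)$. In particular, $E(u)=c_m$.

Let $T[\varphi]$ denote the left side of \eqref{eq:super}. We have just seen that $T[u]=0$. If $0\le\varphi\in C_c^\infty$, then $u-t\varphi\ge0$ for small $t>0$, and so $0\le tT[\varphi]\le T[u]=0$. Thus $T=0$, and $u$ solves \eqref{eq:main}.

If $\lambda>0$, then $M(u)=\lim M(u_n)=m$ by Lemma \ref{lem:profile}. Convergence of $Q+M$ then gives strong convergence. Finally, Lemma \ref{lem:liouville} excludes $\lambda=0$ when $N\le4$.
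\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:critical} and \ref{thm:subcritical}]
A pass sequence exists by Propositions \ref{prop:level} and \ref{prop:select}. Theorem \ref{thm:general} gives the solution, and Proposition \ref{prop:threshold} gives the upper bound for $c_m$ when $p=2^*$. If $p=2^*$ and $V$ is constant, our normalization means that $V=0$. The Pohozaev identity then forces $\lambda=0$, and Lemma \ref{lem:liouville} shows that there is no solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compact}]
(i) Extend $|\gamma_n|$ to a path in $\widetilde\Gamma_m$ as in Proposition \ref{prop:level}, and apply Proposition \ref{prop:select} and Theorem \ref{thm:general}. On the added segment $E\le c_m/2$, so the selected points lie on $|\gamma_n|$ for large $n$.

(ii) Let $m'<m$. Since $\widetilde\Gamma_{m'}\subset\widetilde\Gamma_m$, we have $c_m\le c_{m'}$. If equality held, Proposition \ref{prop:select} would give a pass sequence for the mass $m$ that is contained in $\cD_{m'}$. By Theorem \ref{thm:general} its limit would have mass $m$, which is impossible.
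\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
On $D^{1,2}(\R^N)\setminus\{0\}$ define
\[
\mathcal R(w)=\frac{\int\phi^2|\nabla w|^2}{\bigl(\int\phi^p|w|^p\bigr)^{2/p}},\qquad S_\delta=\inf\mathcal R>0 .
\]

\smallskip\noindent\textbf{Step 1.}
We show that $S_\delta$ is attained for small $\delta$. Write $h=\cos(2\pi x_1)$. Uniformly for $\|w\|_p=1$ and $\|\nabla w\|_2^2\le2S$,
\[
\mathcal R(w)=\|\nabla w\|_2^2+2\delta F(w)+O(\delta^2),\qquad
F(w)=\int h|\nabla w|^2-\|\nabla w\|_2^2\int h|w|^p .
\]
The functional $F$ is Lipschitz on bounded sets. Let $W=U_\eps(\cdot-y)$, with $U_\eps$ as in Proposition \ref{prop:threshold}. Then $-\Delta W=SW^{p-1}$, and $W\in L^2$ because $N\ge5$. Hence
\[
F(W)=\int h\bigl(|\nabla W|^2-SW^p\bigr)=\frac12\int h\,\Delta(W^2)=-2\pi^2\int hW^2 .
\]
The last expression is negative for $y=0$ and some small $\eps$; call this value $-4b$. The same expression tends to zero as $\eps\to0$. The first integral tends to zero as $\eps\to\infty$, by the Riemann--Lebesgue lemma. Both limits are uniform in $y$.

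For small $\delta$ we thus have $S_\delta\le S-7b\delta$. Let $w_n\ge0$ be a minimizing sequence with $\|w_n\|_p=1$. For large $n$,
\[
S\le\|\nabla w_n\|_2^2\le S+C\delta,\qquad F(w_n)\le-2b .
\]
By \cite{BE}, the deficit $\|\nabla w\|_2^2-S\|w\|_p^2$ controls the squared $D^{1,2}$ distance from $w$ to the set of Sobolev optimizers. So $w_n$ is within $C\sqrt\delta$ of some $W_n=U_{\eps_n}(\cdot-y_n)$. If $\delta$ is small, then $F(W_n)\le-b$, and $\eps_n$ stays in a compact subset of $(0,\infty)$. After lattice translations, $\{y_n\}$ is bounded, and a subsequence of $\{w_n\}$ has a weak limit $w\ne0$. By the Brezis--Lieb lemma \cite{BL} and the strict concavity of $t\mapsto t^{2/p}$, a nonzero weak limit of a minimizing sequence is a minimizer.

\smallskip\noindent\textbf{Step 2.}
We show that $w\in L^2$. After multiplication by a constant, $-\operatorname{div}(\phi^2\nabla w)=\phi^pw^{p-1}$. Put $\beta=2/p$. Since $N\ge5$, we have $\frac12<\beta<1$. For $a>0$ let $v_a=w(w+a)^{\beta-1}$, and test the equation with $w(w+a)^{2\beta-2}$. The derivative of this function with respect to $w$ is at least $(2\beta-1)(w+a)^{2\beta-2}$, while $|\nabla v_a|\le(w+a)^{\beta-1}|\nabla w|$. Therefore, for every $\eta>0$,
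\[
\|v_a\|_p^2\le C\int w^{p-2}v_a^2\le C\|w\mathbf 1_{\{w<\eta\}}\|_p^{p-2}\|v_a\|_p^2+C\eta^{2\beta-2}\|w\|_p^p .
\]
For small $\eta$, the first term on the right can be absorbed. Letting $a\to0$ gives $w^\beta\in L^p$, that is, $w\in L^2$.

\smallskip\noindent\textbf{Step 3.}
By \eqref{eq:GS}, $E\ge\frac12S_\delta P^{2/p}-\frac1pP$. Hence every path in $\widetilde\Gamma_m$ crosses $\{P=S_\delta^{N/2}\}$, and $c_m\ge\frac1NS_\delta^{N/2}$. Choose $t_1>0$ with $E(t_1\phi w)<0$, and put $m_0=M(t_1\phi w)$. The segment $\gamma$ from $0$ to $t_1\phi w$ has maximal energy $\frac1NS_\delta^{N/2}$. Thus $c_m=\frac1NS_\delta^{N/2}$ for all $m\ge m_0$.

For $m>m_0$, the paths $\gamma_L$ in \eqref{eq:fill} satisfy $\max E\circ\gamma_L\to c_m$. By \eqref{eq:GN}, $w_L\to0$ in $L^p$, so $\sup_t\|\gamma_L(t)-\gamma(t)\|_p\to0$. By Fatou's lemma, any $H^1$ limit of translated points of these paths would have mass at most $m_0$. As the paths lie in $\cS_m$, there is no such limit.
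\end{proof}

\section{Conclusion}

In dimensions three and four, every nonconstant bounded periodic potential produces positive solutions of the Sobolev critical equation with any prescribed mass. For $N\le4$, the mountain pass level is also attained for every mass throughout the mass supercritical and Sobolev subcritical range. The proof uses two properties of the energy as a function of the density $u^2$. It decreases when two densities are added, and it is concave when mass is transferred between separated regions. These properties replace the Pohozaev set.

For $N\ge5$, mass can escape at the bottom of the spectrum, and it would be interesting to determine for which potentials and masses this happens. Systems with several mass constraints also remain open to this method, because the concavity used in Lemma \ref{lem:sides} may fail for them.

\end{document}
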